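\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Pro}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Mythm}{Theorem}
\renewcommand{\theMythm}{\Roman{Mythm}}
\theoremstyle{definition}
\newtheorem{Ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\hC}{\widehat{\mathbb C}}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\J}{\mathcal J}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title[Quasiconformal classification]{The quasiconformal classification of geometrically finite Cantor Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cantor sets, Quasiconformal maps, Julia sets, Parabolic points}
\subjclass[2020]{Primary 30C62, Secondary 37F10.}

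\begin{abstract}
We classify, up to quasiconformal equivalence, the complements of Cantor Julia sets of geometrically finite rational functions. The invariant counts the iterated preimages of the parabolic point according to their local degrees. We show that it is a quasiconformal invariant of every Cantor Julia set, that it is complete for geometrically finite functions, and we find all of its values. We also determine all rational functions in each of these classes. This extends Shiga's theorem on hyperbolic functions and proves his conjecture on parabolic Blaschke products.
\end{abstract}
\maketitle

\section{Introduction}
For a compact set $E\subset\hC$ we write $X_E=\hC\setminus E$. The surfaces $X_E$ given by Cantor sets are all homeomorphic, and one asks which of them are quasiconformally equivalent. Shiga (\cite{Shiga} Theorem I) proved that the Cantor Julia set $\J$ of a hyperbolic rational function gives a surface $X_\J$ equivalent to $X_{\mathcal C}$, where $\mathcal C$ is the middle one-third Cantor set. He conjectured that this fails for Blaschke products with a parabolic fixed point. In this paper we remove the hyperbolicity. There are then infinitely many classes, and we list those which contain a geometrically finite function.

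All rational functions that we iterate have degree $d>1$. Suppose that $\J(f)$ is a Cantor set. The Fatou set is connected, so it is the basin either of an attracting fixed point or of a parabolic fixed point $p$ with one attracting petal. In the second case we put $Z_f=\bigcup_{n\ge0}f^{-n}(p)$, and in the first $Z_f=\emptyset$. For $x\in Z_f$, let $k(x)$ be the local degree at $x$ of any iterate sending $x$ to $p$. We define
\[
\nu_f(k)=\#\{x\in Z_f\mid k(x)=k\}\in\{0,1,2,\dots,\infty\}\qquad(k\in\mathbb N).
\]
The orbit of $x$ passes through each critical point at most once, so $k(x)\le 2^{2d-2}$. Either $\nu_f=0$ or $\nu_f(1)\geq1$.

\begin{Mythm}\label{T1}
Let $f$ and $g$ be any rational functions with Cantor Julia sets. If $X_{\J(f)}$ and $X_{\J(g)}$ are quasiconformally equivalent, then $\nu_f=\nu_g$.
\end{Mythm}

We call a function $f$ with a Cantor Julia set \emph{moderate} if no critical point in $\J(f)$ is recurrent, and every critical orbit in $\J(f)$ which accumulates at a parabolic point lands on it. This includes the \emph{geometrically finite} functions, for which all critical orbits in $\J(f)$ are finite. Our main result is the following.

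\begin{Mythm}\label{T2}
Let $f$ be a moderate rational function with a Cantor Julia set, and let $g$ be any rational function. The following are equivalent.
\begin{enumerate}
\item $X_{\J(f)}$ and $X_{\J(g)}$ are quasiconformally equivalent.
\item A quasiconformal mapping of $\hC$ sends $\J(f)$ onto $\J(g)$.
\item $\J(g)$ is a Cantor set, $g$ is moderate, and $\nu_g=\nu_f$.
\end{enumerate}
The class with $\nu_f=0$ is that of $X_{\mathcal C}$.
\end{Mythm}

It remains to say which invariants occur. Let $\nu:\mathbb N\to\{0,1,\dots,\infty\}$ have finite support. Put $V=\{k\mid\nu(k)=\infty\}$, and let $k_1\le\dots\le k_s$ be the list in which each $k\notin V$ appears $\nu(k)$ times. Put $M_i=\{m\in\mathbb N\mid mk_i\in V\}$.

\begin{Mythm}\label{T3}
Suppose that $\nu(1)\ge1$. Then $\nu=\nu_f$ for some rational function $f$ with a Cantor Julia set if and only if the following hold.
\begin{enumerate}
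\item Each $M_i$ is non-empty, and $\sum_{i=1}^s(1-1/e_i)<2$, where $e_i=\min M_i$.
\item If $1\notin V$, then $\gamma_1$ is trivial in the group
\[
\langle\gamma_1,\dots,\gamma_s\mid\gamma_1\cdots\gamma_s=1,\ \gamma_i^m=1\ (m\in M_i)\rangle .
\]
\end{enumerate}
In that case $f$ can be chosen geometrically finite.
\end{Mythm}

Since $e_i\ge2$, condition (1) forces $s\le3$. For $s=3$ it says that $(e_1,e_2,e_3)$ is $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$, up to order.

The first corollary contains Shiga's conjecture.

\begin{Cor}\label{C1}
If $f$ has a Cantor Julia set and a parabolic point, then $X_{\J(f)}$ is not quasiconformally equivalent to $X_{\mathcal C}$. The parabolic Blaschke products with Cantor Julia sets all give the same class.
\end{Cor}

\begin{Cor}\label{C2}
In each degree, the moderate functions give finitely many classes. In degree two, the Cantor Julia sets give exactly two classes.
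\end{Cor}

\begin{Cor}\label{C3}
Let $\Gamma$ be a geometrically finite Kleinian group which has a parabolic element and whose limit set $\Lambda$ is a Cantor set. Then $X_\Lambda$ is not quasiconformally equivalent to the complement of any Cantor Julia set.
\end{Cor}

\begin{Cor}\label{C4}
The Cantor Julia set of a moderate function is quasiconformally removable.
\end{Cor}

The hyperbolic case also follows from MacManus's characterization of the quasiconformal images of $\mathcal C$ \cite{Mac} together with \cite{HP}; see the survey \cite{FV}. For $\nu_f=0$, moderate means semi-hyperbolic. For polynomials, the necessity of this condition for equivalence to $X_{\mathcal C}$ is implied by \cite{CJY} and \cite{Mac}. Our emphasis is on the parabolic classes. Ha\"issinsky and Luo \cite{HL} classify limit sets of geometrically finite Kleinian groups, where the ranks of the parabolic points play a role like that of $k(x)$.

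We borrow several ideas. Gluing pieces of finitely many conformal types is Shiga's method. Our puzzle is a variant of those in \cite{BH} and \cite{YZ}, and \S4 uses Sullivan's principle of the conformal elevator. That only the types of the infinitely repeated pieces matter is analogous to a theorem of Papasoglu and Whyte \cite{PW}.

Theorems \ref{T1} and \ref{T2} separate the non-moderate functions from the moderate ones, and from each other when their invariants differ. We do not classify them further.

\section{Preliminaries}
We write $D(a,r)$ for a Euclidean disk, $\D_r=D(0,r)$, $\D=\D_1$ and $\T=\partial\D$.

\subsection{Quasiconformal and quasiregular mappings.}
A $K$-quasiregular mapping is a $K$-quasiconformal mapping followed by a meromorphic function. We use the following standard facts (see \cite{LV}; for (Q3) and (Q4), Chapter II, \S8).
\begin{itemize}
\item[(Q1)] The theorems of Montel and Hurwitz hold for fixed $K$. In particular, let $G_j\to G$, where $G$ is non-constant and has local degree $e$ at $a$. In a small disk about $a$, for large $j$, the mapping $G_j$ takes the value $G(a)$ exactly $e$ times and has exactly $e-1$ critical points, counted with multiplicity.
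\item[(Q2)] A $K$-quasiregular mapping between hyperbolic surfaces sends a set of hyperbolic diameter at most $L$ to one of diameter at most $L'(K,L)$.
\item[(Q3)] A $K$-quasiconformal embedding of a domain agrees on a given compact subset with a $K'$-quasiconformal mapping of $\hC$. Here $K'$ depends only on $K$, the domain and the subset.
\item[(Q4)] For two closed domains, each bounded by $n$ disjoint quasicircles, every orientation preserving quasisymmetric homeomorphism between the boundaries extends quasiconformally. Quasicircles and countable compact sets are removable for quasiconformal mappings.
\end{itemize}

\subsection{Cusps.}
Let $E$ be a Cantor set and $x\in E$. Take a M\"obius coordinate in which $x=0$. A \emph{tangent} of $E$ at $x$ is the part in $\mathbb C$ of a Hausdorff limit of sets $E/r_j$ with $r_j\to0$. We call $x$ a \emph{cusp} if every tangent is connected and unbounded. It has \emph{valence $k$} if every tangent is the image of $\{z\mid z^k\ge0\}$ under a homeomorphism of $\mathbb C$ fixing $0$.

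We call $x$ \emph{regular} if there are continua in $X_E$ which surround $x$, tend to $x$, and have bounded hyperbolic diameters in $X_E$.

\begin{lemma}\label{L:cusp}
\begin{enumerate}
\item Let $G$ be quasiregular of local degree $e$ at $a$, and let $E=G^{-1}(E')$ near $a\in E$. Then $a$ is a cusp of $E$ if and only if $G(a)$ is a cusp of $E'$. If $G(a)$ has valence $k$, then $a$ has valence $ek$.
\item A cusp is not regular.
\item Let $u_j$ be non-constant $K$-quasiregular mappings of $\D$. Suppose that $x\in u_j(\D)$, $\diam u_j(\D)\to0$ and $u_j^{-1}(E)\subset\overline\D_\rho$ for a fixed $\rho<1$. Then $x\in E$ is regular.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In local coordinates $G=\psi^e$ with $\psi$ quasiconformal and $\psi(0)=0$. The mappings $\psi(r_jz)/|\psi(r_j)|$ subconverge to quasiconformal mappings of $\mathbb C$. Hence, up to such mappings, the tangents of $E$ are exactly the sets $\{z\mid z^e\in T\}$ with $T$ a tangent of $E'$. The mapping $z^e$ is open and closed, and $0\in T$ has only one preimage. So this set is connected if and only if $T$ is. Homeomorphisms fixing $0$ lift under $z^e$, which gives the valence.

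(2) Suppose that continua $\gamma_j$ show a cusp $0$ to be regular. Put $r_j=\max_{\gamma_j}|z|$. We may assume that $E/r_j\to T$ and $\gamma_j/r_j\to\gamma$. Then $\diam\gamma\ge1$, and $\gamma$ meets $T$ because $T$ is connected and unbounded. Take universal coverings $v_j:\D\to X_E/r_j$ with $\gamma_j/r_j\subset v_j(\overline\D_\rho)$ for a fixed $\rho<1$. They omit three points tending to distinct points of $T$, so they subconverge to some $v$. Since $\gamma\subset v(\D)$, the limit is not constant. By Hurwitz's theorem it omits $T$, a contradiction.

(3) Fix $\rho'\in(\rho,1)$. The image of $\{|z|=\rho'\}$ surrounds $x$ by the argument principle, and has bounded diameter by (Q2).
\end{proof}

We call a cusp $x$ \emph{bounded} if there are $K$, $\rho<1$ and $K$-quasiconformal embeddings $u_i$ of $\D$ with disjoint images $H_i\not\ni x$, called \emph{holes}, such that
\begin{itemize}
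\item the $H_i$ tend to $x$, cover $E\setminus\{x\}$ near $x$, and satisfy $\diam H_i=o(\operatorname{dist}(x,H_i))$;
\item $\emptyset\ne u_i^{-1}(E)\subset\overline\D_\rho$ for all $i$.
\end{itemize}

\subsection{Complex dynamics.}
See \cite{CG} for the general theory. Let $f$ have a Cantor Julia set $\J$ and Fatou set $\F$. In the attracting case, all statements about $p$ are to be ignored. The conjugacy in the next lemma is well known (cf.\ \cite{McM}).

\begin{lemma}\label{L:chart}
There is a quasiconformal mapping $\chi$ of $\hC$ with $\chi(p)=\infty$ and $\chi\circ f=\chi-1$ near $p$ which has the following property. Near $\infty$, the set $\chi(\J)\setminus\{\infty\}$ lies in the union of the disks $D(j,1/4)$, $j\in\mathbb N$, and it meets each of them for large $j$.
\end{lemma}
\begin{proof}
Normalize so that $f(z)=z-1+O(1/z)$ at $p=\infty$. Cutting off the error term in a large annulus gives a diffeomorphism $\tilde f$ of $\mathbb C$ which is $C^1$-close to $z-1$ and conformal off the annulus. Put $\chi((1-t)z+t\tilde f(z))=z-t$ for $z\in i\mathbb R$ and $0\le t\le1$, and extend by $\chi\circ\tilde f=\chi-1$. Each orbit spends a bounded time in the annulus, so $\chi$ is quasiconformal.

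Points whose forward orbits stay near $\infty$ belong to $\F$. Hence, near $\infty$, the set $\chi(\J)$ lies in a right half-strip and agrees there with a $\mathbb Z$-periodic set. The image of this set in $\mathbb C/\mathbb Z$ is non-empty, compact and totally disconnected, so it lies inside a smooth closed disk. Move this disk to $\{|w|\le1/4\}$ by a compactly supported diffeomorphism, and compose $\chi$ with a lift.
\end{proof}

Put $B_j=\chi^{-1}(D(j,1/3))$ and $U_m=\chi^{-1}(\hC\setminus\overline\D_{m-1/2})$. The lemma shows that $p$ is a bounded cusp of valence one, with holes $B_j$. Lifting the holes and using Lemma \ref{L:cusp} (1), we see that
\begin{equation}\label{E:Z}
\text{every $x\in Z_f$ is a bounded cusp of $\J$ of valence $k(x)$.}
\end{equation}

Next we construct a puzzle. In the attracting case, let $A_0=L_0$ be a closed disk about the fixed point which is mapped into itself. In the parabolic case, take $m$ large and put $A_0=\overline U_m\setminus\bigcup_{j\ge m}B_j$ and $L_0=A_0\setminus U_{m+1}$. In both cases $f(A_0\setminus L_0)\subset A_0$, and $L_0$ is a compact subset of $\F$.

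Take a continuum $L\subset\F$ which contains $L_0$, the critical points in $\F$, and some point together with its image. Since $\J$ is totally disconnected, we may assume that each component of $\hC\setminus L$ contains at most one critical value. Put $A=A_0\cup\bigcup_{n\ge0}f^n(L)$. Every compact subset of $\F$ is mapped into $A_0$ by all large iterates. Hence $A$ is a continuum with $f(A)\subset A$, and it is the union of $A_0$ and a compact subset of $\F$.

A \emph{piece of depth $n$} is a component of $\hC\setminus f^{-n}(A)$ which meets $\J$. The following are immediate.
\begin{itemize}
\item[(P1)] The pieces of depth $n$ cover $\J\setminus f^{-n}(p)$ and have their boundaries in $\F$. A piece of depth $n+1$ lies in a piece of depth $n$, and is mapped properly onto one. No piece meets a critical orbit in $\F$.
\item[(P2)] Pieces are simply connected. This holds for depth $0$ because $A$ is connected, and then by induction because a piece contains at most one critical value.
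\item[(P3)] Pieces of large depth avoid any given compact subset of $\F$. Hence their diameters tend to zero uniformly.
\item[(P4)] For some $N$, the $B_j$ with $j\ge N$ are pieces of depth $0$ without critical points, and $f:B_{j+1}\to B_j$ is conformal. There are only finitely many other pieces of depth $0$.
\end{itemize}
We call \emph{basic} the finitely many pieces of depth $0$ other than the $B_j$ with $j>N$.

\subsection{Model Cantor sets.}
Let $\nu$ have finite support, and suppose that $\nu=0$ or $V\ne\emptyset$. Every $\nu_f$ is of this kind. For $k\in\mathbb N$, let $\Theta^{(k)}$ be the family of univalent mappings
\[
z\mapsto\omega\,(j+z/4)^{-1/k}\qquad(j\ge2,\ \omega^k=1)
\]
of $\D$ into itself. Their images have disjoint closures and tend to $0$ along $k$ rays.

If $V\neq\emptyset$, take similarities $\sigma_k$ $(k\in V)$ which send $\overline\D$ onto disjoint disks in $\D_{3/4}$. Put $a_k=\sigma_k(0)$ and $\Theta=\{\sigma_k\circ\theta\mid k\in V,\ \theta\in\Theta^{(k)}\}$. Take also similarities $\sigma'_1,\dots,\sigma'_s$ which send $\overline\D$ onto disjoint disks outside $\overline\D$. Let $\Theta_0$ consist of $\Theta$ and the mappings $\sigma_i'\circ\theta$ with $\theta\in\Theta^{(k_i)}$. If $\nu=0$, put $\Theta=\Theta_0=\{z/3\pm2/5\}$.

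A \emph{chart of generation $n$} is a composition $\theta_1\circ\dots\circ\theta_n$ with $\theta_1\in\Theta_0$ and $\theta_2,\dots,\theta_n\in\Theta$. We define
\[
\mathcal C_\nu=\bigcap_{n\geq1}\overline{\bigcup\{\theta(\D)\mid\theta\text{ is a chart of generation }n\}},\qquad\K=\mathcal C_\nu\cap\D .
\]
Then $\K$ is compact in $\D_{3/4}$, and $\theta^{-1}(\mathcal C_\nu)=\K$ for every chart $\theta$. By the Schwarz lemma, only finitely many of the disks $\theta(\D)$ have diameter larger than a given positive number. The set $\mathcal C_\nu$ is a Cantor set, and $\mathcal C_0$ is similar to $\mathcal C$.

The points $\sigma_i'(0)$, $a_k$ and $\theta(a_k)$ are called \emph{centers}. They are bounded cusps. Every other point of $\mathcal C_\nu$ lies in an infinite nested sequence of disks $\theta(\D)$, so it is regular.

\begin{lemma}\label{L:rem}
Every quasiconformal embedding $\varphi:X_{\mathcal C_\nu}\to\hC$ extends to a quasiconformal mapping of $\hC$.
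\end{lemma}
\begin{proof}
By (Q3), for each chart $\theta$ there is a $K'$-quasiconformal mapping $\psi_\theta$ of $\hC$ which agrees with $\varphi\circ\theta$ on $\{0.8\le|z|\le0.9\}$, with $K'$ independent of $\theta$. For all charts of generation $n$, replace $\varphi$ on $\theta(\D_{0.8})$ by $\psi_\theta\circ\theta^{-1}$.

The resulting mapping $\varphi_n$ is injective. Indeed, the image under $\varphi$ of the connected set $X_{\mathcal C_\nu}\setminus\theta(\overline\D_{0.8})$ lies on one side of the curve $\varphi\circ\theta(\{|z|=0.8\})$, and the inserted disk is the other side. The mapping $\varphi_n$ is defined off a countable compact set of centers, so it extends to a quasiconformal mapping of $\hC$ with dilatation bounded independently of $n$. On each compact subset of $X_{\mathcal C_\nu}$ we have $\varphi_n=\varphi$ for large $n$. A limit of the $\varphi_n$ is the required extension.
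\end{proof}

\section{Proof of Theorem \ref{T1}}
Let $E$ and $E'$ be Cantor sets. The sphere is the end compactification of $X_E$ and of $X_{E'}$. Hence a homeomorphism $X_E\to X_{E'}$ extends to a homeomorphism of $\hC$.

\begin{lemma}\label{L:transfer}
A quasiconformal homeomorphism $\varphi:X_E\to X_{E'}$ sends bounded cusps of $E$ to bounded cusps of $E'$, and preserves valences.
\end{lemma}
\begin{proof}
Let $u_i$ give the holes of a bounded cusp $x$, and fix $\rho'\in(\rho,1)$. By (Q3) we may change $\varphi$ inside each $u_i(\D_{\rho'})$, without changing the image of this disk, so that it becomes uniformly quasiconformal in the holes. The new homeomorphism $\tilde\varphi$ is quasiconformal in a punctured neighborhood of $x$, and hence near $x$.

By quasisymmetry, the embeddings $\tilde\varphi\circ u_i$ satisfy the conditions for holes of $E'$ at $\varphi(x)$. Both $E'$ and $\tilde\varphi(E)$ lie in these holes near $\varphi(x)$, and both meet each hole. So they have the same tangents at $\varphi(x)$. Now apply Lemma \ref{L:cusp} (1) to $\tilde\varphi$.
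\end{proof}

Theorem \ref{T1} follows from \eqref{E:Z}, Lemma \ref{L:transfer} and the next proposition. Together they give a bijection $Z_f\to Z_g$ which preserves $k(x)$.

\begin{Pro}\label{P:cusp}
Let $f$ be any rational function with a Cantor Julia set $\J$. Then every bounded cusp of $\J$ belongs to $Z_f$.
\end{Pro}
\begin{proof}
Suppose that $x\notin Z_f$ is a bounded cusp. We show that $x$ is regular, which contradicts Lemma \ref{L:cusp} (2).

\step{Step 1: Generations of pieces.}
The orbit of a point $y\in\J\setminus Z_f$ visits the basic pieces at infinitely many times $0\le n_1<n_2<\cdots$. Let $P^i(y)$ be the piece of depth $n_i$ containing $y$; we say that it has \emph{generation} $i$. Two such pieces of the same generation are equal or disjoint. If $y$ lies in a basic piece and $i\ge2$, then $f(P^i(y))=P^{i-1}(f(y))$. If $y$ does not lie in a basic piece, then $f(P^i(y))=P^i(f(y))$. In particular, the generation drops by one whenever $f$ is applied to a piece containing a critical point.

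For each $L$ there is a $C$ such that, for all $i$ and $y$,
\begin{equation}\label{E:nbhd}
\text{the hyperbolic $L$-neighborhood of $P^{i+C}(y)\cap\F$ in $\F$ lies in $P^i(y)$.}
\end{equation}
Indeed, $f^{n_i}$ does not increase hyperbolic distances in $\F$. It maps $\partial P^i(y)$ into the boundary of a basic piece, and $P^{i+C}(y)$ onto a piece of depth at least $C$. So \eqref{E:nbhd} follows from (P3).

\step{Step 2: Pulling back a continuum.}
Let $G:P\to P'$ be an iterate between pieces, of degree at most $\delta$, with $x\in P$. Let $\gamma\subset P'\setminus\J$ be a continuum which separates $G(x)$ from $\partial P'$ and has hyperbolic diameter at most $L$ in $P'\setminus\J$. Then $P\cap G^{-1}(\gamma)$ separates $x$ from $\partial P$, and so does one of its components.

By (P1), $G:P\setminus\J\to P'\setminus\J$ is an unbranched covering. The component is therefore covered by $\delta$ closed hyperbolic balls of radius $L$. Being connected, it has diameter at most $2\delta L$ in $P\setminus\J$, and hence in $\F$. So it suffices to find such data with $\delta$ and $L$ fixed and $P$ of arbitrarily large depth.

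Choose $t_0$ so that $f^t(x)$ is not critical for $t\ge t_0$. Let $Y_i$ be the union of the pieces $P^i(c)$ over the critical points $c\in\J\setminus Z_f$. Pieces of large generation contain no other critical points.

\step{Step 3: The orbit avoids some $Y_i$.}
Suppose that $f^t(x)\notin Y_i$ for all $t\ge t_0$. We may take $i$ large. Follow $P^j(x)$ until it is mapped onto a basic piece $W$ at time $n_j$. At a time $t\ge t_0$, the image can contain a critical point only if its generation is less than $i$. So the total degree is at most $d^{t_0+i}$ for every $j$. Apply Step 2 to a fixed Jordan curve in $W$ which surrounds $W\cap\J$.

\step{Step 4: The orbit enters every $Y_i$.}
Let $u_l$ give the holes of $x$, and fix $\rho<\rho_1<\rho_2<1$. By (Q2), the annuli $u_l(\{\rho_1<|z|<\rho_2\})$ have diameter at most some $L$ in $\F$. Take $C$ from \eqref{E:nbhd}.

For large $i$, let $t\ge t_0$ be the first time with $y=f^t(x)\in Y_i$, say $y\in P^i(c)$. The pullbacks of $P^i(c)$ and $P^{i-C}(c)$ to $x$ are $P=P^j(x)$ and $P^+=P^{j-C}(x)$ for some $j\ge i$. For $t_0\le t'<t$, the piece $f^{t'}(P^+)$ has generation at least $i-C$. It can contain a critical point only if its generation is less than $i$. This happens at most $C$ times, so $G=f^{t+1}$ has degree at most $d^{t_0+C+1}$ on $P^+$.

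The function $f$ has degree at least two on $P^i(c)$, and $y$ is not critical. Hence there is a point $x'\in P\cap\J$ with $x'\ne x$ and $G(x')=G(x)$. It lies in a hole of $x$. The annulus in this hole separates $x'$ from $x$, so it meets $P$. By \eqref{E:nbhd} it lies in $P^+$.

By (Q2), the middle circle $\sigma$ of the annulus has bounded diameter in $P^+\setminus\J$. Since $P^+$ is small and simply connected, $\sigma$ bounds a disk in $P^+$ containing $x'$. Hence $G(\sigma)$ separates $G(x')=G(x)$ from $\partial G(P^+)$, and it has bounded diameter in $G(P^+)\setminus\J$. Apply Step 2 to $G:P^+\to G(P^+)$ and let $i\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{T2}}
We prove two propositions.

\begin{Pro}\label{P:unif}
If $f$ is moderate, then a quasiconformal mapping of $\hC$ sends $\mathcal C_{\nu_f}$ onto $\J(f)$.
\end{Pro}

\begin{Pro}\label{P:recog}
If a quasiconformal mapping $h$ of $\hC$ sends some $\mathcal C_\nu$ onto the Julia set of a rational function $g$, then $g$ is moderate.
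\end{Pro}

They imply the theorem. Proposition \ref{P:unif} gives (3)$\Rightarrow$(2) and the last assertion, and (2)$\Rightarrow$(1) is trivial. Assume (1). By Proposition \ref{P:unif} and Lemma \ref{L:rem}, $\J(g)$ is the image of $\mathcal C_{\nu_f}$ under a quasiconformal mapping of $\hC$. Then (3) follows from Proposition \ref{P:recog} and Theorem \ref{T1}.

\medskip
{\it Proof of Proposition \ref{P:unif}.} Write $\nu=\nu_f$. We cut $\F$ into blocks of finitely many conformal types and match them with blocks of $X_{\mathcal C_\nu}$.

\step{Step 1: Blocks.}
A \emph{parametrized curve} is the restriction to $\T$ of a quasiconformal mapping of $\hC$; its inside is the image of $\D$. A \emph{compact block} is a closed domain bounded by finitely many disjoint parametrized curves. It lies inside at most one of them, the \emph{outer} curve, and outside the others, the \emph{inner} curves. Put
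\[
\Sigma_k=\overline\D\setminus\Big(\{0\}\cup\bigcup_{\theta\in\Theta^{(k)}}\theta(\D)\Big).
\]
A \emph{$k$-star} is the image of $\Sigma_k$ under a quasiconformal mapping of $\hC$, with the inner curves parametrized by the images of the $\theta|_\T$. A \emph{block} is a compact block with stars inserted inside some of its inner curves. Its \emph{type} is the list of the valences $k$ of these stars. Two blocks are \emph{equivalent} if a quasiconformal homeomorphism between them respects the outer curve and all parametrizations.

\begin{lemma}\label{L:block}
Consider two blocks, both with or both without an outer curve. They are equivalent if they have the same non-empty type, or if they are compact and have the same number of inner curves.
\end{lemma}
\begin{proof}
The compact case is (Q4). For the other case, use the coordinate $w=z^{-k}$ along one ray of $\Sigma_k$, and consider
\[
w\mapsto w+a(\operatorname{Re}w)\,b(\operatorname{Im}w).
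\]
Here $a$ increases smoothly from $0$ to $1$ on $[5/4,3/2]$ and is constant on either side. The function $b\geq0$ is smooth, equals $1$ on $[-1/4,1/4]$, and vanishes outside $[-1/2,1/2]$. This mapping is bi-Lipschitz and is the identity outside a half-strip. It sends each hole on the ray to the next one, respecting parametrizations.

Hence $\Sigma_k$ is equivalent to $\Sigma_k$ with one more disk removed, namely the preimage of the first hole. In a block, this extra disk can be moved into the compact part by a compactly supported quasiconformal mapping. We may therefore assume that the compact parts of our two blocks have equally many boundary curves. Map stars to stars, and extend to the compact parts by (Q4).
\end{proof}

\step{Step 2: Cells.}
By non-recurrence and (P3), there is a depth $n_0$ with two properties. No critical point $c\in\J\setminus Z_f$ returns to the piece of depth $n_0$ containing $c$, and pieces of depth $n_0$ contain no other critical points. Then, among the successive images of a piece, those of depth at least $n_0$ contain each critical point at most once. So there is a $\delta$ such that $f^n$ has degree at most $\delta$ on every piece of depth $n$.

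In each basic piece $W$, choose a quasidisk $W^\circ$ with $W\cap\J\subset W^\circ\Subset W$. For $B_N$ we take $B_N^\circ=\chi^{-1}(D(N,1/4))$. An \emph{ordinary cell} is a component of some $f^{-n}(W^\circ)$, regarded together with the mapping $f^n$. All critical values of $f^n$ in $W$ lie in $\J$. Hence ordinary cells are quasidisks. By (P4), each piece $P$ contains an ordinary cell $P^\circ$ with $P\cap\J\subset P^\circ\Subset P$.

Let $U=U_m$, where $m$ will be chosen large. For $x\in Z_f$, let $n(x)$ be the least $n$ with $f^n(x)=p$. The \emph{star cell} $U(x)$ is the component of $f^{-n(x)}(U)$ containing $x$, regarded together with $f^{n(x)}$.

Since $f$ is moderate, no point $q\in f^{-1}(p)\setminus\{p\}$ is an accumulation point of the postcritical set. So for large $m$, the closure of $U(q)$ contains no critical or postcritical point except possibly $q$. Consequently, for all $x\in Z_f$ simultaneously, $f^{n(x)}:\overline{U(x)}\to\overline U$ is a covering of degree $k(x)$ branched only at $x$.

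Parametrize $\partial U$ and each $\partial W^\circ$, using $t\mapsto\chi^{-1}(N+t/4)$ for $\partial B_N^\circ$. Suppose that a cell $D$ is mapped by $f^n$ with degree $e$ onto one of these domains, whose parametrization is $\beta$. We parametrize $\partial D$ by a mapping $\beta_D$ with $f^n\circ\beta_D(t)=\beta(t^e)$. There are $e$ choices, and $e$ is bounded.

The \emph{children} of $U(x)$ are the preimages in $U(x)$ of the disks $\chi^{-1}(D(j,1/4))$, $j\ge m$. They are ordinary cells. Removing them and $x$ from $\overline{U(x)}$ leaves a set $S(x)\subset\F$, which is a $k(x)$-star. To see this, follow $\chi$ by the translation $w\mapsto w-m+2$, and then by a compactly supported diffeomorphism which fixes the holes and moves the outer circle to $\T$. Then take $k(x)$-th roots. The same applies to the part of $S(x)$ lying over $\overline U_{m+1}$.

\step{Step 3: Subdividing ordinary cells.}
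Call $x\in Z_f$ \emph{exceptional} if $k(x)\notin V$. There are finitely many exceptional points, and finitely many postcritical points in $Z_f$. So for each $k\in V$ there is a point $x\neq p$ with $k(x)=k$ which is not postcritical. Its iterated preimages have the same properties and are dense in $\J$.

Choose $n_1$ so large that the following hold.
\begin{itemize}
\item Each basic piece $W$ contains at least two pieces of depth $n_1$, and all such pieces have their closures in $W^\circ$.
\item For each $k\in V$, each basic piece contains a point $x\in f^{-n_1}(p)$ with $k(x)=k$ which is not postcritical.
\item All exceptional points lie in $f^{-n_1}(p)$.
\end{itemize}
Now fix $m$ so large that the sets $\overline{U(x)}$, $x\in f^{-n_1}(p)$, are disjoint, and each lies in $W^\circ$ whenever it meets a basic piece $W$. By Lemma \ref{L:chart}, we may also assume that each piece of depth $n_1$ meeting $\overline{U(x)}$ is a preimage of some $B_j$, $j\geq m$, contained in $U(x)$.

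By compactness, only finitely many pieces $P$ of depth $n_1$ lie outside these star cells. Let $\mathcal Q$ consist of the corresponding cells $P^\circ$ and the cells $U(x)$, $x\in f^{-n_1}(p)$. This is a finite family of cells which have disjoint closures and cover $\J$.

Let $f^n:D\to W^\circ$ be an ordinary cell. Its \emph{children} are the components of the preimages in $D$ of the members of $\mathcal Q$ contained in $W^\circ$. They are cells, and there are at least two. For each $k\in V$, one of them is a star cell of valence $k$. Removing the children from $\overline D$ leaves a compact block $S(D)\subset\F$.

The mapping $f^n:S(D)\to S(W^\circ)$ is an unbranched covering of degree at most $\delta$. A finitely generated group has only finitely many subgroups of index at most $\delta$. Hence the blocks $S(D)$, with their parametrizations, fall into finitely many conformal isomorphism classes. The same is true of the stars $S(x)$, which are coverings of $S(p)$ of bounded degree.

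\step{Step 4: The parabolic case.}
To each cell $D$ which is ordinary, or is a star cell of valence in $V$, we attach a block $\mathcal B(D)$ with outer curve $\partial D$.

If $D$ is ordinary, $\mathcal B(D)$ is the union of $S(D)$ and the stars of one child of each valence in $V$. If $D=U(x)$, take a child $D'$ lying over $\chi^{-1}(D(m,1/4))$. Then $\mathcal B(D)$ is the union of $S(x)$, $S(D')$ and the stars of one child of $D'$ of each valence in $V\setminus\{k(x)\}$. This is a block: cut $S(x)$ along the preimage of $\partial U_{m+1}$.

In both cases $\mathcal B(D)$ has type $V$. It is glued along parametrized curves from boundedly many of the sets in Step 3, so only finitely many isomorphism classes occur. By Lemma \ref{L:block}, there is a $K$ such that every $\mathcal B(D)$ is $K$-quasiconformally equivalent to the block
\[
\mathcal M=\overline\D\setminus\Big(\{a_k\}_{k\in V}\cup\bigcup_{\theta\in\Theta}\theta(\D)\Big).
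\]

Let $\mathcal B_0$ be the complement in $\hC$ of the cells of $\mathcal Q$, together with the stars of all exceptional points and of one member of $\mathcal Q$ of each valence in $V$. Let $\mathcal M_0$ be the part of $X_{\mathcal C_\nu}$ outside the disks $\theta(\D)$, $\theta\in\Theta_0$. These two blocks have the same type. Choose an equivalence $\varphi:\mathcal M_0\to\mathcal B_0$.

Each inner curve $\theta(\T)$ of $\mathcal M_0$ is sent to the boundary of a cell $D$, with $\varphi\circ\theta=\beta_D$ on $\T$. This cell contains no exceptional point, so $\mathcal B(D)$ is defined. Extend $\varphi$ by a $K$-quasiconformal equivalence $\theta(\mathcal M)\to\mathcal B(D)$, and continue inductively. We obtain a quasiconformal embedding $\varphi:X_{\mathcal C_\nu}\to\F$.

By Lemma \ref{L:rem}, $\varphi$ extends to a quasiconformal mapping of $\hC$, and $\varphi(\mathcal C_\nu)\supset\J$. Conversely, each point of $\mathcal C_\nu$ is a limit of disks $\theta(\D)$. Their images are cells, and cells meet $\J$. Hence $\varphi(\mathcal C_\nu)=\J$.

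\step{Step 5: The attracting case.}
Now all blocks $S(D)$ are compact. For each $n\ge2$, cover $\K=\mathcal C_0$ by $n$ disjoint disks $\theta(\D)$; such a cover is obtained by repeatedly replacing a disk by its two subdisks. If $S(D)$ has $n$ inner curves, it is equivalent to $\overline\D$ with these $n$ disks removed. The dilatations are bounded because there are finitely many classes. In the same way, the complement of the cells of $\mathcal Q$ is equivalent to $\hC$ with such a family of disks removed. We glue and conclude as in Step 4.
\qed

\medskip
{\it Proof of Proposition \ref{P:recog}.} Write $\J=\J(g)$ and $\Delta=\overline\D_{3/4}$. We use the chordal metric, in which $\diam\hC=2$.

\step{Step 1: A normal family.}
Fix $\eta\in(0,\diam\J)$ such that $g$ sends sets of diameter less than $\eta$ to sets of diameter less than $1$. For a chart $\theta$, let $n(\theta)$ be the least $n\geq0$ with $\diam g^n(h(\theta(\Delta)))\ge\eta$. It exists because $h(\theta(\Delta))$ is a neighborhood of a point of $\J$. Put
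\[
G_\theta=g^{n(\theta)}\circ h\circ\theta:\D\to\hC .
\]
These mappings are uniformly quasiregular, and $G_\theta^{-1}(\J)=\K$.

The family is normal on $\D\setminus\K$, where it omits $\J$. It is normal on $\D_{3/4}$, because $\diam G_\theta(\Delta)<1$ for all but finitely many $\theta$. So it is normal on $\D$. Every limit $G$ satisfies $\diam G(\Delta)\ge\eta$, so it is not constant, and $G^{-1}(\J)=\K$ by (Q1). For each $M$, the family
\[
\mathcal G_M=\{g^m\circ G_\theta\mid0\le m\le M,\ \theta\text{ a chart}\}
\]
is therefore also normal, and its limits have the same two properties.

\step{Step 2: No critical points near the centers.}
We claim that $\{a_k\}_{k\in V}$ has a neighborhood $O$ in which no $G_\theta$ has a critical point other than the $a_k$.

Otherwise there is a convergent sequence $G_j\to G$ in $\mathcal G_0$ with critical points tending to some $a=a_k$ and different from $a$. Let $e$ be the local degree of $G$ at $a$. By Lemma \ref{L:cusp} (1), $y=G(a)$ is a cusp of $\J$. The equation $G_j=y$ has $e$ solutions near $a$, and they tend to $a$.

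Suppose that for infinitely many $j$ one of these solutions is different from $a$. It belongs to $\K$, so it lies in a disk $\theta_j(\D)$ with $\theta_j\in\Theta$, and these disks shrink to $a$. Lemma \ref{L:cusp} (3), applied to $G_j\circ\theta_j$, shows that $y$ is regular. This contradicts Lemma \ref{L:cusp} (2). So for large $j$, the point $a$ is a solution of multiplicity $e$. It accounts for all $e-1$ critical points of $G_j$ near $a$, a contradiction.

\step{Step 3: The orbit of a critical point.}
A critical point in $Z_g$ lands on $p$ and is not recurrent. Let $c\in\J\setminus Z_g$ be a critical point. By Lemma \ref{L:transfer} and Proposition \ref{P:cusp}, $h^{-1}(c)$ is not a center. So it lies in nested disks $\vartheta_j(\D)$, where $\vartheta_{j+1}=\vartheta_j\circ\theta_j$ and $\theta_j\in\Theta$. Put
\[
z_j=\vartheta_j^{-1}(h^{-1}(c))\in\theta_j(\D),\qquad n_j=n(\vartheta_j).
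\]
The sequence $n_j$ is non-decreasing and tends to infinity.

When $n_j\ge1$, the point $z_j$ is critical for $G_{\vartheta_j}$, so $z_j\notin O$. Hence all $\theta_j$ belong to a finite subfamily $\Theta'\subset\Theta$. The points $z_j$ lie in the limit set $\K'$ of $\Theta'$, which is a compact set of regular points of $\K$.

Since $\Theta'$ is finite, Step 1 shows that each $G_{\vartheta_j}(\theta_j(\Delta))$ contains a disk of fixed radius centered on $\J$. For some $M$, the image of every such disk under $g^M$ contains $\J$. Hence $n_{j+1}\le n_j+M$. Therefore, for every $n\geq n_1$ there is a $j=j(n)$ with
\begin{equation}\label{E:Hn}
H_n:=g^n\circ h\circ\vartheta_j\in\mathcal G_M,\qquad H_n(z_j)=g^n(c).
\end{equation}

Suppose that the orbit of $c$ accumulates at $p$. Passing to a limit in \eqref{E:Hn}, we get a non-constant $H$ with $H^{-1}(\J)=\K$ and a point $z\in\K'$ with $H(z)=p$. By Lemma \ref{L:cusp} (1), $z$ is a cusp of $\K$. This is impossible, as $z$ is regular.

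It remains to show that $c$ is not recurrent. By Step 1 and (Q1), there are $\varepsilon>0$ and $\delta$ with the following property. For $H\in\mathcal G_M$ and $z\in\K$, the component containing $z$ of the preimage of the chordal disk $B(H(z),2\varepsilon)$ is relatively compact in $\D$ and is mapped with degree at most $\delta$. By \eqref{E:Hn}, for $n\ge n_1$ the pullback of $B(g^n(c),2\varepsilon)$ to $c$ by $g^n$ has degree at most $\delta$.

Suppose that $c$ is recurrent. Put $W_0=B(c,\varepsilon)$. Inductively choose $t_i\ge1$ with $g^{t_i}(c)\in W_{i-1}$, and let $W_i$ be the component of $g^{-t_i}(W_{i-1})$ containing $c$. For $n=t_1+\dots+t_i$, the mapping $g^n:W_i\to W_0$ has degree at least $2^i$, and $W_0\subset B(g^n(c),2\varepsilon)$. For large $i$ this is a contradiction.
\qed

\section{Proof of Theorem \ref{T3}}
\step{Step 1: Necessity.}
Let $\nu=\nu_f$. Let $S=\{x_1,\dots,x_s\}$ be the set of points of $Z_f$ with $k(x)\notin V$, numbered so that $k(x_i)=k_i$. If $1\notin V$, take $x_1=p$. At a point $y\in f^{-n}(x_i)\setminus S$, the local degree of $f^n$ is $k(y)/k_i\in M_i$. Such points exist for some $n$, so $M_i\neq\emptyset$.

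The critical points of $f^n$ over $x_i$ thus have total multiplicity at least $(d^n-C)(1-1/e_i)$, where $C=k_1+\dots+k_s$. The basin $\F$ contains a critical point $c$ of $f$. The points of $f^{-(n-1)}(c)$ are critical for $f^n$, with total multiplicity at least $d^{n-1}$. Since $f^n$ has $2d^n-2$ critical points, letting $n\to\infty$ gives
\[
\sum_{i=1}^s\Big(1-\frac1{e_i}\Big)\le2-\frac1d .
\]

Suppose that $1\notin V$. The group in (2) is a quotient of $\pi_1(\hC\setminus S)$, where $\gamma_i$ is a loop about $x_i$. Take a Jordan domain $D$ with $\partial D\subset\F$ and $D\cap S=\{p\}$. For large $n$, the loop $f^n(\partial D)$ lies in an attracting petal, so it is trivial in $\pi_1(\hC\setminus S)$. On the other hand, $\partial D$ is a product of loops about the points of $D\cap f^{-n}(S)$. The loop about $p$ is sent to a conjugate of $\gamma_1$, and each other loop to a conjugate of some $\gamma_i^m$ with $m\in M_i$. This proves (2).

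\step{Step 2: An auxiliary rational function.}
Assume (1) and (2). Then $V\neq\emptyset$ and $s\le3$.

\begin{lemma}\label{L:R}
There are a non-constant rational function $R$ and distinct values $v_1,\dots,v_s$ such that all local degrees of $R$ over $v_i$ belong to $M_i$, with the following exception. If $1\notin V$, exactly one point over $v_1$ has local degree one.
\end{lemma}
\begin{proof}
For $s\le1$, take $R=z^{e_1}$ if $s=1$ and $1\in V$, and $R=z$ otherwise.

For $s=2$, take a quotient of two coprime polynomials of the same degree $n$, with zeros of prescribed multiplicities. If $1\in V$, use $n=e_1e_2$. If $1\notin V$, condition (2) says that $\gcd(M_1\cup M_2)=1$. So there is an $n$ which is a sum of elements of $M_2$ and such that $n-1$ is a sum of elements of $M_1$.

Let $s=3$. By (1), the group $\Gamma=\langle\gamma_1,\gamma_2,\gamma_3\mid\gamma_1\gamma_2\gamma_3=\gamma_i^{e_i}=1\rangle$ is a finite group of M\"obius transformations. Its quotient mapping $\Pi:\hC\to\hC$ has local degree $e_i$ at every point over a value $v_i$, and $\gamma_i$ is a rotation through $2\pi/e_i$ about one such point. If $1\in V$, take $R=\Pi$.

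Let $1\notin V$. By (2) and the finiteness of $\Gamma$, there is a relation $\rho_0\rho_1\cdots\rho_r=1$ in which $\rho_j$ is conjugate to $\gamma_{i_j}^{m_j}$. Here $i_0=m_0=1$, and $m_j\in M_{i_j}$ for $j\ge1$. Put $\alpha_j=m_j/(2e_{i_j})$. Lift $\rho_j$ to a matrix $\tilde\rho_j\in SL_2(\mathbb C)$ with a basis of eigenvectors $\mathbf a_j,\mathbf b_j$ for the eigenvalues $e^{2\pi i\alpha_j},e^{-2\pi i\alpha_j}$. We choose them so that $[\mathbf b_j]\in\Pi^{-1}(v_{i_j})$ is the center of the rotation. The $\tilde\rho_j$ generate a finite group $G$, and their product is $\pm I$.

By Riemann's existence theorem, there is a Galois covering $Y$ of the $t$-sphere with group $G$ which has local monodromy $\tilde\rho_j$ at points $t_j\in\mathbb C$ and $\pm I$ at $\infty$, and is unbranched elsewhere. The expression
\[
(t-t_j)^{\alpha_j}\mathbf a_j+(t-t_j)^{-\alpha_j}\mathbf b_j
\]
defines a $G$-equivariant meromorphic germ along the fiber over $t_j$. By the Riemann--Roch theorem, some $\mathbb C^2$-valued meromorphic function $w$ on $Y$ agrees with all these germs to high order. Averaging over $G$, we may assume that $w$ is equivariant.

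Then $R_0=\Pi\circ[w]$ is a rational function of $t$. It takes the value $v_{i_j}$ at $t_j$ with local degree $m_j$. Away from the $t_j$, the mapping $[w]:Y\to\hC$ is locally a function of $t$. So all other local degrees of $R_0$ over $v_i$ are multiples $le_i$ of $e_i$. Near each such point, replace the local model $z^{le_i}$ by $B(z)^{e_i}$, where $B$ is a Blaschke product with $l$ simple zeros, and match the boundary values by a homeomorphism of the disk. Uniformizing the resulting branched covering of the sphere gives $R$.
\end{proof}

Compose $R$ with M\"obius transformations so that $R(z)=z+O(1/z)$ at $\infty$. If $1\notin V$, we place $v_1$ and its simple preimage at $\infty$, and put $I=\{2,\dots,s\}$; note that $M_1=V$. If $1\in V$, we place a regular value at $\infty$, and put $I=\{1,\dots,s\}$. In both cases the finite poles of $R$ have orders in $V$.

\step{Step 3: The function $f$.}
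Choose distinct finite regular values $b_k$ $(k\in V)$ of $R$, and let $\mathcal A=\{v_i\}_{i\in I}\cup\{b_k\}_{k\in V}$. For $\tau>0$ put
\begin{gather*}
Q(z)=\sum_{i\in I}(z-v_i)^{-k_i}+\sum_{k\in V}(z-b_k)^{-k},\\
T(z)=z+\tau+Q(z),\qquad f=R\circ T.
\end{gather*}
Take $r$ so that $|R(z)-z|<1$ and $|Q(z)|<1$ for $|z|\ge r$, and so that $\D_r$ contains the finite critical values of $R$. Take disjoint disks $D(a,2\rho)\subset\D_r$, $a\in\mathcal A$, which contain no critical value of $R$ except possibly $a$. Then
\begin{equation}\label{E:shift}
|f(z)-z-\tau|<2\qquad\text{for }z\notin\D_r\cup D(-\tau,r+1).
\end{equation}

Let $\tau$ be large. Then $p=\infty$ is a parabolic fixed point with one petal. The half-plane $H=\{\operatorname{Re}z>r\}$ is mapped into itself and lies in the basin. The set $\overline\D_r\setminus\bigcup_aD(a,\rho)$ is mapped into $H$. The finite critical values of $T$ are $\tau+O(1)$, so $R$ maps them into $H$. Thus every critical value of $f$ is $\infty$, is one of the $v_i$, or is mapped into $H$. In particular, $f$ is geometrically finite.

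We have $k(\infty)=1$, $k(v_i)=k_i$ and $k(b_k)=k$. The other poles of $f$ have the same orders as finite poles of $R$, so their orders lie in $V$. A point $y\in f^{-1}(v_i)$, $i\in I$, has $k(y)\in k_iM_i\subset V$. No other point of $Z_f$ is a critical value, so further preimages produce no new values of $k(\cdot)$. The infinitely many iterated preimages of $b_k$ all have $k(y)=k$. Hence $\nu_f=\nu$, once we know that $\J$ is a Cantor set.

\step{Step 4: The Julia set is totally disconnected.}
Consider the disks $D(a,\rho)$, $a\in\mathcal A$, and $D(-\tau,r+3)$. By \eqref{E:shift} and Step 3, their boundaries are mapped into $H$ by $f^2$. Every orbit in $\J\setminus Z_f$ visits these disks infinitely often.

Suppose that $\J$ contains a non-degenerate continuum $C$. It contains a point outside the countable set $Z_f$. So one of the disks, say $D(b,\varrho)$, contains $f^n(C)$ for infinitely many $n$. The disk $D(b,2\varrho)$ contains no postcritical point except possibly $b$. Hence its pullback containing $C$ has a conformal parametrization $\psi_n$ by $\D$ with
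\[
f^n\circ\psi_n(z)=b+2\varrho z^l,
\]
where $l$ is bounded. The $\psi_n$ omit $H$. Along a subsequence, $l$ is constant and $\psi_n\to\psi$. Since $C\subset\psi(\D)$, the limit is not constant. So infinitely many iterates map a fixed neighborhood of a point of $C$ into $D(b,2\varrho)$. This is impossible at a point of $\J$.
\qed

\section{Proofs of Corollaries}
\noindent{\bf Proof of Corollary \ref{C1}.}
For large $c$, the surface $X_{\mathcal C}$ is equivalent to $X_{\J(z^2+c)}$, whose invariant is $0$. Since $\nu_f(1)\ge1$, the first statement follows from Theorem \ref{T1}. A Blaschke product has no critical point on $\T$, and $\T$ contains its Julia set. So a parabolic one with a Cantor Julia set is moderate, with $\nu(1)=\infty$ and $\nu(k)=0$ for $k>1$. Apply Theorem \ref{T2}. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{C2}.}
The support of $\nu_f$ lies in $[1,2^{2d-2}]$, and its finite values are at most $3$ by Theorem \ref{T3}. So Theorem \ref{T2} gives finitely many classes. A quadratic Cantor Julia set contains no critical point (\cite{Mil} Lemma 8.2). Hence its invariant is $0$ or that of a parabolic Blaschke product. Both occur, for $z^2+c$ and $z+\tau+1/z$ with $c$ and $\tau$ large. \qed

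\medskip
\noindent{\bf Proof of Corollary \ref{C3}.}
By \cite{BM}, each point of $\Lambda$ is a conical limit point or a bounded parabolic point. At a conical limit point, some tangent is contained in a M\"obius image of $\Lambda$, so the point is not a cusp.

Place a parabolic point at $\infty$. Its stabilizer contains a group of translations of rank one or two which acts cocompactly on $\Lambda\setminus\{\infty\}$. As in Lemma \ref{L:chart}, the quotient set lies in a disk of the quotient cylinder or torus, and the lifts of this disk are holes. So the point is a bounded cusp, and its tangents are lines or the whole plane.

Thus $\Lambda$ has a bounded cusp, but no cusp of valence one. If $X_\Lambda$ were equivalent to $X_{\J(f)}$, then Lemma \ref{L:transfer} and Proposition \ref{P:cusp} would give $Z_f\ne\emptyset$. The parabolic point of $f$ would then correspond to a cusp of $\Lambda$ of valence one, a contradiction. \qed

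\medskip
\noindent{\bf Proof of Corollary \ref{C4}.}
Combine Proposition \ref{P:unif} with Lemma \ref{L:rem}. \qed

\section{Examples}
\begin{Ex}
Let $V\subset\mathbb N$ be finite and non-empty. Taking $R=z$ in \S5, we see that
\[
f(z)=z+\tau+\sum_{k\in V}(z-k)^{-k}
\]
has a Cantor Julia set for large $\tau$. Its invariant is $\infty$ on $V$. Off $V$ it vanishes, except that $\nu_f(1)=1$ if $1\notin V$. Different sets $V$ give inequivalent surfaces.
\end{Ex}

\begin{Ex}
Let $\nu$ be $\infty$ on $\{1,4,9,25\}$, $1$ on $\{2,3,5\}$, and $0$ elsewhere. Then $(e_1,e_2,e_3)=(2,3,5)$, and $\nu$ is realized by means of the icosahedral function. If $5$ and $25$ are replaced by $7$ and $49$, no Cantor Julia set has the resulting invariant.
\end{Ex}

\begin{Ex}
There are cubic polynomials whose Julia sets are Cantor sets containing a recurrent critical point \cite{BH}. They have $\nu_f=0$, but by Theorem \ref{T2} their Fatou sets are not equivalent to $X_{\mathcal C}$. So $\nu_f$ is not a complete invariant without the hypothesis that the functions are moderate.
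\end{Ex}

\begin{thebibliography}{99}
\bibitem{BM} A. F. Beardon and B. Maskit, Limit points of Kleinian groups and finite sided fundamental polyhedra, Acta Math. 132 (1974).
\bibitem{BH} B. Branner and J. H. Hubbard, The iteration of cubic polynomials, Part II, Acta Math. 169 (1992).
\bibitem{CG} L. Carleson and T. W. Gamelin, Complex Dynamics, Springer, 1993.
\bibitem{CJY} L. Carleson, P. W. Jones and J.-C. Yoccoz, Julia and John, Bol. Soc. Brasil. Mat. 25 (1994).
\bibitem{FV} A. N. Fletcher and V. Vellis, Cantor Julia sets, arXiv:2612.23496.
\bibitem{HL} P. Ha\"issinsky and Y. Luo, Quasisymmetric universality, quasi-isometric classification and topological rigidity of Kleinian groups, arXiv:2608.12287.
\bibitem{HP} P. Ha\"issinsky and K. M. Pilgrim, Quasisymmetrically inequivalent hyperbolic Julia sets, Rev. Mat. Iberoam. 28 (2012).
\bibitem{LV} O. Lehto and K. I. Virtanen, Quasiconformal Mappings in the Plane, 2nd ed., Springer, 1973.
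\bibitem{Mac} P. MacManus, Catching sets with quasicircles, Rev. Mat. Iberoam. 15 (1999), 267--277.
\bibitem{McM} C. T. McMullen, Hausdorff dimension and conformal dynamics II, Comment. Math. Helv. 75 (2000).
\bibitem{Mil} J. Milnor, Geometry and dynamics of quadratic rational maps, Experiment. Math. 2 (1993).
\bibitem{PW} P. Papasoglu and K. Whyte, Quasi-isometries between groups with infinitely many ends, Comment. Math. Helv. 77 (2002).
\bibitem{Shiga} H. Shiga, On the quasiconformal equivalence of dynamical Cantor sets, arXiv:1812.07785.
\bibitem{YZ} Y. Yin and Y. Zhai, No invariant line fields on Cantor Julia sets, Forum Math. 22 (2010).
\end{thebibliography}
\end{document}
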